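\documentclass[12pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsfonts,bm,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{remark}{Remark}
\newtheorem{lemma}{Lemma}
\newenvironment{Proof}{\medskip\par\noindent{\bf Proof:\,}}{\mbox{\,$\blacksquare$}\par\medskip}

\newcommand{\E}{\mathbb{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\rank}{\operatorname{rank}}
\allowdisplaybreaks

\begin{document}

\title{The Asymptotic Capacity of Private Information Retrieval from Heterogeneous Databases with Nonlinear Storage Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A user privately retrieves one of $K$ messages from $N$ non-colluding databases whose storage sizes $\bm{m}=(m_1,\cdots,m_N)$ may all differ. Each message may be stored with an \emph{arbitrary} code, linear or not, and the answers may be arbitrary functions of the stored content. We determine the optimal download cost for every $N$ and $\bm{m}$, in the regime where $K\to\infty$ at a fixed but arbitrarily large message length. It is the value of a linear program whose variables are the fractions of a message assigned to \emph{balanced} linear codes. Hence, nonlinear codes give no gain in this regime. The converse rests on a structure theorem: short answers that depend on many messages obey the information inequalities of linear codes, whatever the storage code is. In contrast to uncoded storage, unequal storage sizes can strictly increase the download cost. We solve the program in closed form for $N=3$.
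\end{abstract}

\section{Introduction}
In private information retrieval (PIR) \cite{Chor}, a user downloads one of $K$ messages from $N$ databases, and no single database may learn which one. If every database holds all the messages, the smallest download per desired bit is $1+\frac1N+\cdots+\frac{1}{N^{K-1}}$ \cite{SunJafar}. A basic question is how this cost grows when the databases are too small to hold everything.

Exact answers have been obtained by prescribing the form of the storage code. For uncoded placement, \cite{Attia} treats databases of equal size. Banawan, Arasli, Wei and Ulukus \cite{BAWU} treat arbitrary sizes $\bm{m}$. They express the optimal cost as a linear program, and prove that it depends only on the total storage. If each message is encoded by an $(N,k)$ MDS code, the optimal cost tends to $\frac{N}{N-k}$ as $K\to\infty$ \cite{BanawanUlukus}; see also \cite{Chan,Tajeddine}. Reference \cite{BAU} improves on both placements by combining them, and \cite{Kumar} gives conditions under which other linear codes match the MDS cost.

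Much less is known when the code can be chosen freely. The general bounds of \cite{Tian,GZT} describe the two ends of the storage-download tradeoff and give a regime-wise approximation within a factor of two. One obstacle is that linear codes are not always optimal: for $N=K=2$, nonlinear codes do strictly better \cite{Multiround,TSC}. Encoding several messages together can also help \cite{SunTian,Xu}. Therefore, a general converse cannot take linear structure for granted.

In this paper, we remove the uncoded assumption of \cite{BAWU} without replacing it by any algebraic assumption. Each message, or each group of boundedly many messages, is stored with an arbitrary code. We find the exact optimal download cost as $K\to\infty$, for all $N$ and $\bm{m}$. The answer is again a linear program. The subsets of databases in \cite{BAWU} are replaced by linear codes in which no part of the message is stored more redundantly than the whole. We call such codes balanced.

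The main contribution is the converse. A small download forces the interference in different answers to align. We show that alignment across many messages can only come from an abelian group hidden in the answers, and that this group obeys the same dimension counts as a linear code. The closest results of this kind are the inverse theorems of Bhangale, Khot, Liu and Minzer \cite{BKM,BKLM}. They show that high-degree functions of a correlated source are uncorrelated unless the source has an abelian embedding. We need a different statement, an inequality with the exact constant for sources that do have such embeddings, and we prove it directly. The proof borrows the compact/weakly mixing dichotomy of \cite{KvN} and the splitting argument for Brascamp--Lieb inequalities of \cite{BCCT,CDKSY}.

Two restrictions remain. First, the message length is fixed before $K\to\infty$, and is optimized afterwards. This is the regime of the schemes in \cite{Tajeddine} and of Protocol~2 in \cite{Kumar}, but it is the opposite order of limits to the one in \cite{SunJafar,BAWU}. Second, the converse does not cover codes that mix an unbounded number of messages.

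\section{System Model}
There are $N\geq2$ databases and $K$ independent messages $W_1,\cdots,W_K$. Each message is uniform on a finite set $\cW$, and $L=\log|\cW|>0$. The $n$th database stores
\begin{align}
Z_n=\big(z_{n,1}(W_1),\cdots,z_{n,K}(W_K)\big)
\end{align}
where the $z_{n,k}$ are arbitrary functions on $\cW$. Given a tolerance $\epsilon>0$, the storage constraints are
\begin{align}\label{storage}
H(Z_n)\leq (m_n+\epsilon)KL, \quad n\in[N]
\end{align}

To retrieve $W_\theta$, the user draws discrete queries $Q^{[\theta]}_{1:N}$ independently of the messages. The answer $A_n^{[\theta]}$ is a fixed function of $Q_n^{[\theta]}$ and $Z_n$. Privacy requires that
\begin{align}\label{privacy}
(Q_n^{[\theta]},A_n^{[\theta]},W_{1:K})\sim(Q_n^{[\theta']},A_n^{[\theta']},W_{1:K}), \quad \theta,\theta'\in[K],\ n\in[N]
\end{align}
For every $\theta$, the reliability and download constraints are
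\begin{align}\label{reliability}
H(W_\theta|Q_{1:N}^{[\theta]},A_{1:N}^{[\theta]})\leq\epsilon L, \qquad \sum_{n=1}^N H(A_n^{[\theta]}|Q_n^{[\theta]})\leq (D+\epsilon)L
\end{align}

The pair $(\bm{m},D)$ is \emph{achievable} if, for every $\epsilon>0$, there is a set $\cW$ for which schemes satisfying \eqref{storage}--\eqref{reliability} exist for infinitely many $K$. The codes $z_{n,k}$ may change with $K$. The optimal download cost $D^*(\bm{m})$ is the infimum of the achievable $D$, and the asymptotic capacity is $1/D^*(\bm{m})$. We write $m_s=\sum_n m_n$.

The model includes codes that jointly encode groups of $b$ messages, for any fixed $b$. To see this, regard a group as one message, and retrieve it by $b$ independent runs of the scheme. This leaves $\bm{m}$, $D$ and $\epsilon$ unchanged.

\section{Main Results}
A \emph{linear code} is a finite-dimensional vector space $E\neq0$, over a finite field or $\mathbb{Q}$, together with subspaces $E_1,\cdots,E_N$. A row of a message is a linear functional on $E$, and the $n$th database stores its restriction to $E_n$. The \emph{profile} of the code is the vector $\gamma$ with $\gamma_n=\dim E_n/\dim E$, and its \emph{overhead} is $|\gamma|=\sum_n\gamma_n$. The code is \emph{balanced} if
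\begin{align}\label{balanced}
\sum_{n=1}^N\dim(E_n\cap B)\leq|\gamma|\dim B \quad\text{for every subspace } B\subseteq E
\end{align}
This is semistability in the sense of \cite{King}. For scalar codes, it is the generalized Hamming weight condition of \cite{Kumar}. Let $\Gamma$ be the set of profiles of balanced codes with $|\gamma|>1$.

Theorem~\ref{Thm1} gives the optimal download cost. We illustrate it for $N=3$ in Section~\ref{example}, and prove it in Sections~\ref{general} and \ref{structure}.

\begin{theorem}\label{Thm1}
Let $P(\bm{m})$ be the value of the following linear program, in which finitely many $\alpha_\gamma$ are nonzero,
\begin{align}\label{LP}
\inf_{\alpha_\gamma\geq0}\quad&\sum_{\gamma\in\Gamma}\alpha_\gamma\frac{|\gamma|}{|\gamma|-1}\notag\\
\text{s.t.}\quad&\sum_{\gamma\in\Gamma}\alpha_\gamma=1\notag\\
&\sum_{\gamma\in\Gamma}\alpha_\gamma\gamma_n\leq m_n,\quad n\in[N]
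\end{align}
with $P(\bm{m})=\infty$ if it is infeasible. Then, for every $N$ and $\bm{m}$,
\begin{align}
D^*(\bm{m})=\lim_{\epsilon\downarrow0}P(m_1+\epsilon,\cdots,m_N+\epsilon)
\end{align}
This cost is approached by zero-error schemes with linear storage and linear answers.
\end{theorem}

Theorem~\ref{Thm2} describes the effect of heterogeneity. It is derived from Theorem~\ref{Thm1} in Section~\ref{hetero}.

\begin{theorem}\label{Thm2}
If $m_s\leq1$, then $D^*(\bm{m})=\infty$. Otherwise, $D^*(\bm{m})\geq\frac{m_s}{m_s-1}$. Equality holds whenever $m_s=T/k$ for integers $1\leq k<T\leq N$ and $\max_nm_n\leq1/k$. However, $D^*$ is not a function of $m_s$ alone: for $N=5$,
\begin{align}
D^*\left(\tfrac13,\tfrac13,\tfrac13,\tfrac13,\tfrac13\right)=\tfrac52, \qquad D^*\left(\tfrac23,\tfrac23,\tfrac19,\tfrac19,\tfrac19\right)=\tfrac83
\end{align}
\end{theorem}

\begin{remark}
Replication on a set $S$ of databases is a balanced code with overhead $|S|$. Keeping only these codes in \eqref{LP} gives the $K\to\infty$ form of the program in \cite{BAWU}. Theorem~\ref{Thm2} shows that the equivalence of heterogeneous and homogeneous storage found there does not survive coding.
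\end{remark}

\begin{remark}
MDS codes do not suffice in \eqref{LP}. For $N=4$, let $E$ be three-dimensional, let $E_2,E_3,E_4$ be the coordinate axes, and let $E_1$ be the plane $x_1+x_2+x_3=0$. This code is balanced with overhead $\frac53$. Using it in all four rotations shows that $D^*=\frac52$ when every $m_n=\frac5{12}$. The hybrid codes of \cite{BAU} give $\frac83$ there.
\end{remark}

\section{Representative Example: $N=3$}\label{example}
We evaluate Theorem~\ref{Thm1} for three databases with $0\leq m_n\leq1$.

\subsection{Converse}
Any three subspaces decompose into a direct sum of one-dimensional codes and copies of the $(3,2)$ MDS code \cite{Gabriel}. In a balanced code, all summands have the same overhead. Hence, \eqref{LP} needs only the MDS code, replication on a pair, and full replication. Their (overhead, cost) pairs are $(\frac32,3)$, $(2,2)$ and $(3,\frac32)$. All of them have $\gamma_i+\gamma_j\geq1$ for $i\neq j$. Therefore, $D^*=\infty$ unless $m_i+m_j\geq1$ for all $i\neq j$, and
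\begin{align}\label{three}
D^*(\bm{m})\geq\max\left\{6-2m_s,\ 3-\frac{m_s}{2}\right\}
\end{align}

To see the difficulty in the converse, take $m_n=\frac35$. Here, \eqref{three} gives $\frac{12}{5}$, which exceeds $\frac{m_s}{m_s-1}=\frac94$. For a linear code with this profile, the reason is that $E_1$ and $E_2$ must intersect, so that part of the message is simply replicated. For a nonlinear code, two databases can have large mutual information and no common part \cite{GK}. We must show that such dependence is useless for PIR. For a pair of databases, this is the decay of maximal correlation \cite{Witsenhausen}. For larger $N$, the relevant dependence involves many databases at once, and Theorem~\ref{Thm3} below handles it.

\subsection{Achievability}
In the MDS code, $W_k=(x_k,y_k)$, and the databases store $x_k$, $y_k$ and $x_k+y_k$. The user draws a uniform vector $c$. It sends $c+e_\theta$ to the first database and $c$ to the others, where $e_\theta$ is a unit vector. Each database returns the corresponding combination of its symbols. The first two answers minus the third equal $x_\theta$. A second run, with a fresh $c$ and the shift at the second database, gives $y_\theta$. The cost is $6/2=3$. Section~\ref{achievability} extends this shift, which is used in \cite{Tajeddine}, to every balanced code.

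\subsection{Explicit Storage Assignment}
Suppose that $m_i+m_j\geq1$ for all $i\neq j$. The fractions in Table~\ref{assign} are nonnegative, sum to one, and fill every database exactly. They meet \eqref{three} with equality.

\begin{table}[h]
\centering
\begin{tabular}{|c|c|c|c|c|}
\hline
Case & MDS code & Pair $\{i,j\}$ & All three & $D^*$\\ \hline
$\frac32\leq m_s\leq2$ & $4-2m_s$ & $m_i+m_j-1$ & $0$ & $6-2m_s$\\ \hline
$2\leq m_s\leq3$ & $0$ & $1-m_k$ & $m_s-2$ & $3-m_s/2$\\ \hline
\end{tabular}
\caption{Optimal fractions of each message for $N=3$, where $\{i,j,k\}=\{1,2,3\}$.}
\label{assign}
\end{table}

\section{Optimal Download Cost for the General Problem}\label{general}

\subsection{General Achievability Proof}\label{achievability}
We use the following fact on non-commutative rank \cite{IQS}. Let $\mathcal{B}$ be a linear space of maps between two spaces of equal dimension over a field $\mathbb{F}$, finite or $\mathbb{Q}$. If $\dim\mathcal{B}(U)\geq\dim U$ for every subspace $U$, then $\mathcal{B}\otimes\mathbb{F}^{d\times d}$ contains an invertible map for some $d$.

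Fix a balanced code with overhead $s>1$. Taking $B=\sum_nE_n$ in \eqref{balanced} shows that $\sum_nE_n=E$. Hence, the space of parity checks
\begin{align}
R=\Big\{(r_1,\cdots,r_N): r_n\in E_n,\ \sum_nr_n=0\Big\}
\end{align}
has dimension $(s-1)\dim E$. Let $\pi_n:R\to E$ be the $n$th coordinate. For a subspace $R'\subseteq R$, put $B=\sum_n\pi_n(R')$. Then, $R'$ lies in the kernel of the surjection $\bigoplus_n(E_n\cap B)\to B$, and \eqref{balanced} gives $\dim R'\leq(s-1)\dim B$.

Let $a_0=\dim E$ and $b_0=\dim R$, and let $\mathcal{B}$ be spanned by the maps $\pi_n\otimes C$ with $C\in\mathbb{F}^{b_0\times a_0}$. Given $U\subseteq R\otimes\mathbb{F}^{a_0}$, let $R'$ be the span of the components of its vectors. Then, $\mathcal{B}(U)=B\otimes\mathbb{F}^{b_0}$ has dimension $b_0\dim B\geq a_0\dim R'\geq\dim U$. Therefore, there are $b\times a$ matrices $C_n$, with $b/a=s-1$, such that
\begin{align}
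\Phi=\sum_{n=1}^N\pi_n\otimes C_n:\ R\otimes\mathbb{F}^a\to E\otimes\mathbb{F}^b
\end{align}
is invertible. If $\mathbb{F}=\mathbb{Q}$, we reduce all maps modulo a large prime, which preserves their ranks.

Message $W_k$ consists of $b$ rows $w_{k,1},\cdots,w_{k,b}\in E^*$. The user draws independent uniform coefficients $c_{i,k,l}$ for $i\in[a]$, $k\in[K]$, $l\in[b]$. It sends the coefficients $c_{i,k,l}+\mathbf{1}\{k=\theta\}C_n(l,i)$ to the $n$th database. Each query is uniform, so \eqref{privacy} holds. For each $i$, the database returns the restriction to $E_n$ of the corresponding combination of rows, denoted $A_{n,i}$. For $r\in R$, the random coefficients cancel,
\begin{align}
\sum_nA_{n,i}(r_n)=\sum_{n,l}C_n(l,i)\,w_{\theta,l}(r_n)=\langle W_\theta,\Phi(r\otimes e_i)\rangle
\end{align}
Since $\Phi$ is onto, the user recovers $W_\theta$. It downloads $as\dim E$ symbols for $b\dim E$ desired symbols, so the cost is $\frac{s}{s-1}$. The message length does not depend on $K$. Splitting each message among several such schemes, in proportions close to $\alpha_\gamma$, proves the achievability part of Theorem~\ref{Thm1}.

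\subsection{General Converse Proof}\label{converse}
The pairs $(\bm{m},D)$ with $D\geq\lim_{\epsilon\downarrow0} P(\bm{m}+\epsilon\bm{1})$ form a closed convex set, which is closed under increasing any coordinate. A point outside it is strictly separated from it by a nonnegative linear form. After a small perturbation, the coefficient of $D$ in this form is positive. Thus, it suffices to prove that, for every $\lambda\in\mathbb{R}^N_{\geq0}$, every achievable pair satisfies
\begin{align}\label{goal}
D+\lambda\cdot\bm{m}\geq1+c, \qquad\text{where}\quad c=\inf_{\gamma\in\Gamma}\Big(\frac{1}{|\gamma|-1}+\lambda\cdot\gamma\Big)>0
\end{align}

Fix $\epsilon$ and $\cW$. Up to relabeling, there are finitely many storage codes on $\cW$. Pass to a subsequence of $K$ along which the fraction of messages using each code converges. By \eqref{storage}, some code $(z_1,\cdots,z_N)$ with a positive limiting fraction satisfies
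\begin{align}\label{onecode}
\sum_n\lambda_nH(z_n(W))\leq\sum_n\lambda_n(m_n+\epsilon)L
\end{align}
Let $\mathcal{K}$ be the set of messages that use this code. Then, $|\mathcal{K}|\to\infty$.

\paragraph{Step 1: Splitting a message into layers.}
Call a distribution of $W$ \emph{$(\lambda,\kappa)$-bounded} if, for every finite-valued $V$ jointly distributed with $W$,
\begin{align}\label{bounded}
\sum_n\lambda_nI(V;z_n(W))\leq\kappa I(V;W)
\end{align}
We use the same term for a tuple $X=(X_1,\cdots,X_N)$, with $X_n$ in place of $z_n(W)$ and $X$ in place of $W$. This is an entropic Brascamp--Lieb inequality \cite{Carlen}. It passes to limits of distributions on a finite set. It also passes to products of independent $W_k$: sum \eqref{bounded} over $k$ with the variable $(V,W_1,\cdots,W_{k-1})$.

Fix an integer $r\geq2$, and put $\eta=c/r$ and $\kappa_i=c-i\eta$. Let $U_0$ be constant. For $1\leq i<r$, let $U_i=(U_{i-1},V)$, where $V$ maximizes
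\begin{align}
\sum_n\lambda_nI(V;z_n(W)|U_{i-1})-\kappa_iI(V;W|U_{i-1})
\end{align}
The maximum exists by the usual cardinality bound, and it is nonnegative. By maximality, the conditional law of $W$ given any value of $U_i$ is $(\lambda,\kappa_i)$-bounded. Let $U_r=(U_{r-1},W)$ and $w_i=H(W|U_i)$. Since $\kappa_r=0$, $w_0=L$ and $w_r=0$, summing over the layers gives
\begin{align}\label{layers}
\sum_n\lambda_nH(z_n(W))\geq\sum_{i=1}^r\kappa_i(w_{i-1}-w_i)=(c-\eta)L-\eta\sum_{i=1}^{r-1}w_i
\end{align}
We attach such variables independently to each message in $\mathcal{K}$, and write $y_k=(W_k,U_{1,k},\cdots,U_{r,k})$.

\paragraph{Step 2: Passing to the limit.}
Choose $\theta$ uniformly from $\mathcal{K}$, and number the other elements of $\mathcal{K}$ as $1,2,\cdots$ in a uniformly random order. For a finite set $J$ of these numbers and $w\in\cW^J$, let $F_J(w)$ be the tuple of answers to $Q^{[\theta]}_{1:N}$ when the messages in $J$ are replaced by $w$.

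For each query, label the possible answers $1,2,\cdots$ in order of decreasing probability. Then, $\E\log A_n^{[\theta]}\leq H(A_n^{[\theta]}|Q_n^{[\theta]})\leq(D+\epsilon)L$, so every entry of every $F_J$ is tight as $K\to\infty$. Along a subsequence, the variables $(y_k)$ and $(F_J)$ converge jointly in distribution. In the limit, $X=F_\emptyset$ has $\E\log X_n<\infty$, and hence $H(X)<\infty$. The limit is a \emph{random table}. By this we mean that the $y_k$ are i.i.d., and that:
\begin{itemize}
\item[(T1)] The $n$th component $F_{J,n}(w)$ depends on $w$ only through $(z_n(w_k))_{k\in J}$.
\item[(T2)] For $J\subseteq J'$, $F_J$ is obtained from $F_{J'}$ by setting $w_k=W_k$ for $k\in J'\setminus J$.
\item[(T3)] $(y_k)_{k\in J}$ is independent of $\mathcal{I}_J=\sigma(F_{J'},\,J'\supseteq J;\ y_k,\,k\notin J)$.
\item[(T4)] The joint law is invariant under finite permutations of the indices $k$.
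\end{itemize}
Given side information $U_k$, a fixed function of $y_k$, define
\begin{align}
\cC_J=\mathcal{I}_J\vee\sigma(U_k,\,k\in J), \qquad \cC=\bigcap_J\cC_J
\end{align}
The $\sigma$-algebras $\cC_J$ decrease as $J$ grows. Conditioning on $\cC$ amounts to revealing the queries, the side information, and all messages except a large set of them. The following structure theorem is proved in Section~\ref{structure}.

\begin{theorem}\label{Thm3}
Consider a random table with values in a finite set. Let $t\geq1$ and $\kappa\geq0$. Suppose that the law of $W$ given each value of $U$ is $(\lambda,\kappa)$-bounded, and that every $\gamma\in\Gamma$ with $|\gamma|>t$ has $\lambda\cdot\gamma>\kappa$. Then, almost surely, the conditional law of $X$ given $\cC$ satisfies
\begin{align}\label{main}
\sum_nI(V;X_n)\leq t\,I(V;X) \quad\text{for every finite-valued } V
\end{align}
\end{theorem}

Let $\cC^{(i)}_J$ and $\cC^{(i)}$ correspond to $U=U_i$, so that $\cC^{(i)}\subseteq\cC^{(i+1)}$. Define
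\begin{align}
e_i=H(X|\cC^{(i)}), \qquad \sigma_i=\sum_nH(X_n|\cC^{(i)})-e_i
\end{align}
Here, $e_i$ measures the interference, and $\sigma_i$ measures its alignment. Note that $e_r=\sigma_r=0$.

\paragraph{Step 3: Privacy forces alignment.}
Return to finite $K$. For a fixed set $J\subseteq\mathcal{K}$, the quantity $H(A_n^{[\theta]}|Q^{[\theta]}_{1:N},W_{J^c},U_{i,J})$ does not depend on $\theta$, by \eqref{privacy}. Its average over sets of size $j+1$ is therefore the same whether the random set avoids $\theta$ or contains it. For $J=J_1\cup\{\theta\}$ with $|J_1|=j$, subadditivity and \eqref{reliability} give
\begin{align}
\sum_nH(A_n^{[\theta]}|Q^{[\theta]}_{1:N},W_{J^c},U_{i,J})\geq w_i-\epsilon L+H(A^{[\theta]}_{1:N}|Q^{[\theta]}_{1:N},W_{J_1^c},U_{i,J_1})
\end{align}
After averaging, these entropies are expectations of fixed bounded functions of $(F_{[j+1]},U_{i,[j+1]})$ and $(F_{[j]},U_{i,[j]})$. They pass to the limit, which gives
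\begin{align}
\sum_nH(X_n|\cC^{(i)}_{[j+1]})\geq w_i-\epsilon L+H(X|\cC^{(i)}_{[j]})
\end{align}
Similarly, $(D+\epsilon)L\geq(1-\epsilon)L+H(X|\cC^{(0)}_{[j]})$. Letting $j\to\infty$ and using reverse martingale convergence, we obtain
\begin{align}\label{align}
\sigma_i\geq w_i-\epsilon L, \qquad (D+\epsilon)L\geq(1-\epsilon)L+e_0
\end{align}

\paragraph{Step 4: Alignment costs interference.}
For $1\leq i<r$, put $t_i=1+\frac{1}{i\eta}$. If $\gamma\in\Gamma$ and $|\gamma|>t_i$, then $\lambda\cdot\gamma>c-i\eta=\kappa_i$ by the definition of $c$. Hence, Theorem~\ref{Thm3} applies with $U=U_i$ to the table whose labels are truncated at any finite level. Let $V$ run through finite partitions that generate $\cC^{(i+1)}$, and then remove the truncation using $H(X)<\infty$. This gives
\begin{align}
\sum_nI(X_n;\cC^{(i+1)}|\cC^{(i)})\leq t_i\,I(X;\cC^{(i+1)}|\cC^{(i)})
\end{align}
which is the same as $e_i-e_{i+1}\geq i\eta(\sigma_i-\sigma_{i+1})$. Summing over $i$ and using \eqref{align},
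\begin{align}\label{interference}
e_0\geq e_1\geq\eta\sum_{i=1}^{r-1}\sigma_i\geq\eta\sum_{i=1}^{r-1}w_i-c\epsilon L
\end{align}
The terms $w_i$ cancel when we add \eqref{layers} and \eqref{interference}. Together with \eqref{onecode} and \eqref{align}, this yields
\begin{align}
D+\lambda\cdot\bm{m}\geq1+c-\eta-\epsilon\Big(2+c+\sum_n\lambda_n\Big)
\end{align}
Letting $r\to\infty$ and $\epsilon\to0$ proves \eqref{goal}.

\subsection{The Effect of Heterogeneity}\label{hetero}
We now prove Theorem~\ref{Thm2}. The lower bounds follow from Jensen's inequality, since $\frac{s}{s-1}$ is convex and decreasing. A $(T,k)$ MDS code is balanced, because a subspace of dimension $d<k$ contains at most $d$ of its lines. If $m_s=T/k$ and $m_n\leq1/k$, then $k\bm{m}$ is a convex combination of indicator vectors of $T$-subsets. Placing $(T,k)$ MDS codes on these subsets attains $\frac{m_s}{m_s-1}$. In particular, this gives the value $\frac52$.

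For the second vector, we claim that every $\gamma\in\Gamma$ satisfies
\begin{align}\label{support}
\frac{|\gamma|}{|\gamma|-1}\geq8-4|\gamma|+\gamma_1+\gamma_2
\end{align}
If $|\gamma|<2$, then $E_1\cap E_2=0$ by \eqref{balanced}, so $\gamma_1+\gamma_2\leq1$. The claim follows from the tangent bound $\frac{s}{s-1}\geq9-4s$. If $|\gamma|\geq2$, it follows from $\frac{s}{s-1}\geq4-s\geq10-4s$. The right side of \eqref{support} decreases in each $\gamma_n$, so $D^*\geq\frac83$. For equality, replicate $\frac13$ of each message on databases $1$ and $2$, and store $\frac29$ with a $(3,2)$ MDS code on $\{1,2,n\}$ for each $n=3,4,5$.

\section{Reduction to Linear Codes}\label{structure}
We prove Theorem~\ref{Thm3} by contradiction. We take a variable $V$ that violates \eqref{main} almost as strongly as possible, and show that it can be predicted from boundedly many independent entries of the table. Only the part of $V$ that comes from an abelian group can be predicted in this way, and that part cannot violate \eqref{main}.

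Let $\mu_k$ be the conditional law of $W_k$ given $U_k$, and let $\cW_k$ be its support. Both are $\cC$-measurable. Let $P_J$ be the conditional law, given $\cC$, of $F_J$ restricted to $\prod_{k\in J}\cW_k$.

For a nonempty set $S\subseteq[N]$, assign to the indices $k$ \emph{classes} $n(k)\in S$ in cyclic order. Put
\begin{align}
\Omega_k=\{w\in\cW_k: z_{n(k)}(w)=z_{n(k)}(W_k)\}, \qquad \Omega_J=\prod_{k\in J}\Omega_k
\end{align}
A \emph{random point} of $\Omega_J$ has independent coordinates, drawn from $\mu_k$ conditioned on $\Omega_k$, independently of the table. Moving a class-$n$ coordinate within $\Omega_k$ does not change the $n$th component of the table.

The first lemma collects everything that we need about $P_J$.

\begin{lemma}\label{lemma1}
For almost every realization of $\cC$ and $(W_k)_{k\geq1}$, the following hold.
\begin{itemize}
\item[(a)] If $J\subseteq J'$, then fixing the coordinates in $J'\setminus J$ at any values maps $P_{J'}$ to $P_J$.
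\item[(b)] Under $P_J$, the tuple $(F_{J,1},\cdots,F_{J,N})$ is $(\lambda,\kappa)$-bounded.
\item[(c)] Suppose that $\sum_{n\in S}\lambda_n>\kappa$. Let $J\subseteq[j]$, let $\phi$ be a function of $F_J$, and let $\omega$ be a random point of $\Omega_{(j,j']}$. Then, the variance of $\E_\omega\,\phi(F_{J\cup(j,j']}(\cdot,\omega))$ under $P_{J\cup(j,j']}$ tends to $0$ as $j'\to\infty$.
\end{itemize}
\end{lemma}
\begin{Proof}
(a) By (T3), the $W_k$ are independent given $\cC$, with laws $\mu_k$. For disjoint sets $J_1,J_2,\cdots$ of equal size outside $J$, we therefore have $\sum_iI(F_J;W_{J_i}|\cC)\leq H(F_J)$. The terms are equal by (T4), so they vanish. With (T3), this shows that $F_J$ is independent of the whole sequence $(W_k)$ given $\cC$. Now (a) follows from (T2).

(b) Given $\cC_{J'}$, the variable $F_J$ is a function of the independent variables $W_k$, $k\in J'\setminus J$. Its $n$th component is a function of the $z_n(W_k)$. Hence, its conditional law is $(\lambda,\kappa)$-bounded. These laws converge almost surely as $J'$ increases to $\mathbb{N}$.

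(c) Put $\beta=\kappa/\sum_{n\in S}\lambda_n<1$. Take disjoint sets $b_1,\cdots,b_p$ of size $g$ outside $J$. We choose $n_1,\cdots,n_p\in S$ in turn, and define
\begin{align}
\cG_i=\cC_{J\cup b_1\cup\cdots\cup b_i}\vee\sigma\big(z_{n_1}(W_{b_1}),\cdots,z_{n_i}(W_{b_i})\big)
\end{align}
where $z_n$ acts coordinatewise. Let $\cG_i^-$ be $\cG_i$ without $z_{n_i}(W_{b_i})$. Given $\cG_i^-$, the law of $W_{b_i}$ is $(\lambda,\kappa)$-bounded. Therefore, some $n_i\in S$ satisfies
\begin{align}
I(F_J;z_{n_i}(W_{b_i})|\cG_i^-)\leq\beta I(F_J;W_{b_i}|\cG_i^-)
\end{align}
We have $\cG_i^-\subseteq\cC_{J\cup b_i}$ and $\cG_i^-\vee\sigma(W_{b_i})\subseteq\cG_{i-1}$. Hence,
\begin{align}
I(F_J;\cG_i|\cC)\leq\delta_g+\beta I(F_J;\cG_{i-1}|\cC)
\end{align}
where $\delta_g=I(F_J;\cC_{J\cup b_1}|\cC)$ tends to $0$ as $g\to\infty$. It follows that $I(F_J;\cG_p|\cC)\leq p\delta_g+\beta^pH(F_J)$.

Let $\mathcal{D}=\cC_{J\cup(j,j']}\vee\sigma(z_{n(k)}(W_k),\,j<k\leq j')$. For large $j'$, (T4) lets us place each $b_i$ among the class-$n_i$ indices in $(j,j']$, and then $\mathcal{D}\subseteq\cG_p$. Thus, $I(F_J;\mathcal{D}|\cC)\to0$ as $j'\to\infty$. The average in (c) equals $\E[\phi(F_J)|\mathcal{D}]$, so the expectation of the variance in (c) tends to $0$. By (a) and Jensen's inequality, this variance is non-increasing in $j'$. It therefore tends to $0$ almost surely.
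\end{Proof}

From now on, fix a realization as in Lemma~\ref{lemma1}, and compute all probabilities under the laws $P_J$. For $S\subseteq[N]$, let $t_S$ be the supremum of
\begin{align}
\frac{\sum_{n\in S}I(V;F_{J,n})}{I(V;F_J)}
\end{align}
over all $J$ and all finite-valued $V$ with $I(V;F_J)>0$. Suppose that \eqref{main} fails. Choose a minimal set $S$ with $t^*=t_S>t$. Since $|S|\geq t^*>t\geq1$, the profile of replication on $S$ lies in $\Gamma$ and has overhead above $t$. By hypothesis, $\sum_{n\in S}\lambda_n>\kappa$, so Lemma~\ref{lemma1}(c) applies to $S$.

Call $Y=(Y_l)_{l\in S}$ a \emph{sample} if, for some $J$, each $Y_l$ is a function of $F_{J,l}$. For every sample $Y$, every $V$, and every $n\in S$, the choice of $S$ gives
\begin{align}
\sum_{l\in S}I(V;Y_l)&\leq t^*I(V;Y)\label{all}\\
\sum_{l\in S\setminus\{n\}}I(V;Y_l)&\leq t\,I(V;Y)\label{fewer}
\end{align}
Indeed, we may replace $V$ by a variable that has the same joint law with $Y$ and is generated from $Y$ alone.

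Let $\xi>0$. Fix a sample $Y$, which is a function of some $F_{J_0}$, and a channel from $Y$ to $V$, such that
\begin{align}\label{extremal}
v=I(V;Y)>0, \qquad \sum_{l\in S}I(V;Y_l)\geq(t^*-\xi)v
\end{align}
Renumber the indices outside $J_0$ as $1,2,\cdots$. For $\omega\in\Omega_J$, let $Y(\omega)$ be the sample computed from $F_{J_0\cup J}(\cdot,\omega)$. By Lemma~\ref{lemma1}(a), each $Y(\omega)$ has the law of $Y$.

The second lemma shows that $V$ can be predicted from boundedly many entries at independent points.

\begin{lemma}\label{lemma2}
If $\xi$ is small enough in terms of $t$, $t^*$ and $N$, then there is a constant $C$ with the following property for every $j$. Let $\omega$ be a random point of $\Omega_{[j]}$, and generate $V$ from $Y(\omega)$. There is a list of at most $C$ points of $\Omega_{[j]}$, chosen at random independently of $\omega$ and the table, such that the list $T$ of the values of $Y$ at these points satisfies
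\begin{align}\label{predict}
\sum_{l\in S}I(V;T_l)\geq\frac{t+t^*}{2}\,v
\end{align}
Here, information is conditioned on all the points and averaged over them.
\end{lemma}
\begin{Proof}
Write $S=\{1,\cdots,p\}$. Split $\omega$ by class as $(\omega_1^0,\cdots,\omega_p^0)$, and draw independent copies $\omega_n^1,\omega_n^2,\cdots$ of each part. We condition on all of these throughout. We will choose integers $M_1,\cdots,M_p$ in turn. Let $T^{(n)}$ be the list of the values of $Y$ at the points
\begin{align}
(\omega_1^{m_1},\cdots,\omega_n^{m_n},\omega_{n+1}^0,\cdots,\omega_p^0), \qquad 1\leq m_l\leq M_l
\end{align}
Put $d_n=t^*v-\sum_lI(V;T_l^{(n)})$. By \eqref{extremal}, $d_0\leq\xi v$. Fix $\delta>0$. We show that $M_n$ can be chosen, with a bound that does not depend on $j$, so that
\begin{align}\label{recursion}
d_n\leq\frac{t^*}{t^*-t}(d_{n-1}+\delta)
\end{align}
Then, $T=T^{(p)}$ satisfies \eqref{predict} when $\xi$ and $\delta$ are small, and its points do not involve $\omega$.

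Let $G^m$ be the list $T^{(n-1)}$ with $\omega_n^0$ replaced by $\omega_n^m$. The pairs $(\omega_n^m,G^m)$, $m\geq0$, are exchangeable. The $n$th component $G_n^m$ is the same for all $m$. Let $h$ be the logarithm of the alphabet size of $G^m$, and put
\begin{align}
g_l(M)=H(G_l^0|G^1,\cdots,G^M)
\end{align}
These functions are non-increasing and lie in $[0,h]$. Choose an integer $q$ with $(N+t)h/(q-1)\leq\delta/2$. By the pigeonhole principle, there are consecutive powers $M_-<M<M_+$ of $q$, bounded in terms of $h$, $N$, $t$ and $\delta$, such that
\begin{align}\label{stable}
\sum_l\big(g_l(M_-)-g_l(M_+)\big)\leq\delta/2
\end{align}
Take $M_n=M$, and write $G=T^{(n)}=(G^1,\cdots,G^M)$.

First, each component predicts itself almost as well as the whole list does. By exchangeability,
\begin{align}
(M-M_-)H(G_l^0|G_l)\leq H(G_l^{M_-+1},\cdots,G_l^M)\leq M_-h+(M-M_-)g_l(M_-)
\end{align}
Hence,
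\begin{align}\label{own}
I(G_l^0;G|G_l)\leq\frac{h}{q-1}+g_l(M_-)-g_l(M)
\end{align}

Second, we transfer \eqref{fewer} to the conditional law given $G$. For $M<m\leq M_+$, generate $V^m$ from $(G^m,G)$ in the way that $V$ is generated from $(G^0,G)$, with $\omega_n^m$ in place of $\omega_n^0$. Do this independently for different $m$. Apply \eqref{fewer} to the sample $(G^1,\cdots,G^{M_+})$ and the variable $(G,V^{M+1},\cdots,V^{M_+})$. The right side is at most $tMh+t(M_+-M)I(V;G^0|G)$. The $l$th term on the left is at least
\begin{align}
&H(G_l^{M+1},\cdots,G_l^{M_+}|G)-\sum_{m=M+1}^{M_+}H(G_l^m|G,V^m)\notag\\
&\qquad\geq(M_+-M)\big(I(V;G_l^0|G)-g_l(M)+g_l(M_+)\big)
\end{align}
Also, $I(V;G_n^0|G)=0$, because $G_n^0$ is part of $G$. Therefore,
\begin{align}\label{conditional}
\sum_lI(V;G_l^0|G)\leq tI(V;G^0|G)+\frac{th}{q-1}+\sum_l\big(g_l(M)-g_l(M_+)\big)
\end{align}

Finally, the chain rule gives
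\begin{align}
I(V;G_l^0)\leq I(V;G_l)+I(G_l^0;G|G_l)+I(V;G_l^0|G)
\end{align}
Put $x=v-I(V;G)$. The information in $V$ about the whole table is $v$, so $I(V;G^0|G)\leq x$. Summing over $l$ and using \eqref{stable}, \eqref{own} and \eqref{conditional}, we get $d_n\leq d_{n-1}+tx+\delta$. On the other hand, \eqref{all} applied to $G$ gives $d_n\geq t^*x$. These two inequalities imply \eqref{recursion}.
\end{Proof}

Fix $\xi$, $Y$, $V$ and $C$ as in Lemma~\ref{lemma2}. Given a base point $o\in\prod_k\Omega_k$, Lemma~\ref{lemma1}(a) defines a joint law for all $Y(\omega)$ such that $\omega$ differs from $o$ in finitely many coordinates. A point of $\Omega_J$ is extended by $o$ outside $J$. Let $L^2$ be the complex Hilbert space of this process, and let $\cZ_l$ be the $\sigma$-algebra generated by all $Y_l(\omega)$. For each value $x$ of $V$, let $f_x^\omega\in L^2$ be the probability that the channel outputs $x$ on input $Y(\omega)$.

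The third lemma finds the abelian group.

\begin{lemma}\label{lemma3}
There are a base point $o$, a sequence of integers $j\to\infty$, and a multiplicative group of functions of modulus one, whose quotient by the constants is denoted $\Lambda$, such that:
\begin{itemize}
\item[(a)] Every nonconstant $\chi$ in the group has mean zero.
\item[(b)] For every $\chi$ in the group and every $l\in S$, either $\chi$ is $\cZ_l$-measurable or $\E[\chi|\cZ_l]=0$.
\item[(c)] For every $\delta>0$, there is a finitely generated subgroup $\Lambda'\subseteq\Lambda$ with the following property. For all large $j$ in the sequence, a random point $\omega$ of $\Omega_{[j]}$, and every $g\in L^2$ with $\|g\|\leq1$,
\begin{align}\label{mixing}
\sum_x\E_\omega\big|\big\langle f_x^\omega-\E[f_x^\omega|\Lambda'],\,g\big\rangle\big|^2\leq2\delta
\end{align}
\end{itemize}
Conditioning on a subgroup means conditioning on the functions in it.
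\end{lemma}
\begin{Proof}
Let $\cH_J$ be the finite-dimensional space of functions of $(Y(\omega))_{\omega\in\Omega_J}$. For $\phi\in\cH_J$ and $\omega\in\Omega_{J'}$, with $J'$ disjoint from $J$, let $\phi^\omega\in\cH_{J\cup J'}$ be the same function evaluated with the coordinates in $J'$ set to $\omega$. By Lemma~\ref{lemma1}(a), the map $\phi\mapsto\phi^\omega$ preserves joint distributions. It is thus an isometry that respects pointwise operations. Such maps on disjoint sets of coordinates commute.

\emph{An invariant compact operator.} Define
\begin{align}
\rho_j=\sum_x\E_\omega\,f_x^\omega\otimes f_x^\omega, \qquad \omega\in\Omega_{[j]}
\end{align}
This is a positive operator on $\cH_{[j]}$ with trace at most one. For $j<j'$ and a random point $\omega$ of $\Omega_{(j,j']}$, we have $\rho_{j'}=\E_\omega\rho_j^\omega$. In the Hilbert--Schmidt norm, $\|\rho_j^\omega\|=\|\rho_j\|$, and hence
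\begin{align}
\E_\omega\|\rho_j^\omega-\rho_{j'}\|^2=\|\rho_j\|^2-\|\rho_{j'}\|^2
\end{align}
None of these numbers depends on $o$, and $\|\rho_j\|$ decreases to a limit. Using also Lemma~\ref{lemma1}(c), choose $j_1<j_2<\cdots$ so that independent random points $\omega_i$ of the blocks $B_i=(j_i,j_{i+1}]$ satisfy
\begin{align}\label{blocks}
\E\|\rho_{j_i}^{\omega_i}-\rho_{j_{i+1}}\|^2\leq4^{-i}, \qquad \|\E_{\omega_i}\phi^{\omega_i}-\E\phi\|\leq2^{-i}\|\phi\| \quad\text{for all }\phi\in\cH_{[j_i]}
\end{align}
Choose $o$ on $B_i$ to be a value of $\omega_i$ for which the first norm is at most $2^{-i}$. Then, $\rho_{j_i}$ converges in the Hilbert--Schmidt norm to a positive compact operator $\rho$ on $L^2$.

Let $\Pi_i$ be the projection onto $\cH_{[j_i]}$. These projections converge strongly to the identity. Define the random contraction $R_i\phi=(\Pi_i\phi)^{\omega_i}$, so that $R_i^*R_i=\Pi_i$. Write $\approx$ when the norm of the difference tends to zero in probability as $i\to\infty$. By \eqref{blocks}, $R_i\rho R_i^*\approx\rho$, and
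\begin{align}\label{ergodic}
R_i\phi\approx\phi \quad\Longrightarrow\quad \phi\text{ is constant}
\end{align}

\emph{Eigenfunctions.} Let $\mathcal{E}$ be the eigenspace of $\rho$ for an eigenvalue $\tau>0$. It is finite-dimensional. For $\phi\in\mathcal{E}$, we have $\rho R_i\phi\approx R_i\rho\Pi_i\phi\approx\tau R_i\phi$. Since $\tau$ is isolated in the spectrum, $R_i\phi\approx\hat{R}_i\phi$, where $\hat{R}_i$ is the compression of $R_i$ to $\mathcal{E}$. In particular, $\hat{R}_i$ is asymptotically unitary.

Let $i'>i$, and put $\phi_i=\Pi_i\phi$. Uniformly in $i'$, we have
\begin{align}
\hat{R}_{i'}\hat{R}_i\phi\approx R_{i'}R_i\phi=(\phi_i^{\omega_i})^{\omega_{i'}}
\end{align}
In the other order, $\Pi_i\hat{R}_{i'}\phi\approx\hat{R}_{i'}\phi\approx\phi_i^{\omega_{i'}}$. The two outer terms lie in $\cH_{[j_i]\cup B_{i'}}$, on which setting $B_i$ to $\omega_i$ is an isometry. Hence,
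\begin{align}
\hat{R}_i\hat{R}_{i'}\phi\approx(\Pi_i\hat{R}_{i'}\phi)^{\omega_i}\approx(\phi_i^{\omega_{i'}})^{\omega_i}
\end{align}
So, $\hat{R}_i$ and $\hat{R}_{i'}$ asymptotically commute. Pass to a subsequence of $i$ along which the law of $\hat{R}_i$ converges for each of the countably many eigenspaces. Since $\hat{R}_i$ and $\hat{R}_{i'}$ are independent, two independent draws from the limit law commute. Its support therefore consists of commuting unitaries. Thus, $\mathcal{E}$ has an orthonormal basis of functions $\chi$ such that
\begin{align}\label{eigen}
R_i\chi\approx c_i\chi \quad\text{for some random scalars } c_i \text{ with } |c_i|=1
\end{align}

If \eqref{eigen} holds, then $R_i|\chi|\approx|R_i\chi|\approx|\chi|$, so $|\chi|$ is constant by \eqref{ergodic}. For bounded functions, $R_i(\phi\psi)\approx R_i\phi\cdot R_i\psi$. Hence, the functions of modulus one that satisfy \eqref{eigen} form a group. This is the group in the lemma.

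\emph{The three properties.} For (a), note that $R_i\chi$ and $\chi$ have the same mean. If this mean is nonzero, then $c_i\approx1$, and $\chi$ is constant by \eqref{ergodic}.

For (b), put $\psi=\E[\chi|\cZ_l]$. Approximating $\psi$ by functions of finitely many $Y_l(\omega)$ shows that $R_i\psi$ is asymptotically $\cZ_l$-measurable. Its distance to $c_i\chi$ tends to $\|\psi-\chi\|$, which is the distance from $c_i\chi$ to $L^2(\cZ_l)$. Hence, $R_i\psi\approx c_i\psi$. By \eqref{ergodic}, $\psi\bar\chi$ is constant, which proves (b).

For (c), let $\Lambda'$ be generated by the basis functions of the eigenspaces with $\tau>\delta$. Let $\Pi'$ be the conditional expectation given $\Lambda'$. Then, $(1-\Pi')\rho(1-\Pi')$ has operator norm at most $\delta$. The left side of \eqref{mixing} equals $\langle(1-\Pi')\rho_j(1-\Pi')g,g\rangle$, and $\rho_{j_i}\to\rho$.
\end{Proof}

We write $\Lambda$ additively. Let $\Lambda_l$ be its subgroup of $\cZ_l$-measurable classes. On a finitely generated subgroup, we can choose representatives that are closed under multiplication. By Lemma~\ref{lemma3}(a), they are distributed as the characters of a compact abelian group under its Haar measure.

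The fourth lemma is the only place where we use the hypothesis on $\Gamma$ for codes other than replication.

\begin{lemma}\label{lemma4}
For every finitely generated subgroup $\Lambda'\subseteq\Lambda$ and every finite-valued $V'$,
\begin{align}\label{group}
\sum_{l\in S}I(V';\Lambda'\cap\Lambda_l)\leq t\,I(V';\Lambda')
\end{align}
\end{lemma}
\begin{Proof}
By Lemma~\ref{lemma1}(b) and martingale convergence, every finite-valued $V''$ satisfies
\begin{align}\label{inherited}
\sum_{l\in S}\lambda_lI(V'';\cZ_l)\leq\kappa H(V'')
\end{align}

\emph{Dimension counts.} We claim that, for subgroups $B\subseteq\Lambda'$,
\begin{align}
\sum_l\log|B\cap\Lambda_l|&\leq t\log|B| \quad\text{if $B$ is finite}\label{finite}\\
\sum_l\rank(B\cap\Lambda_l)&\leq t\rank B\label{free}
\end{align}
Suppose that \eqref{finite} fails. Choose $B\neq0$ that maximizes the ratio $s=\sum_l\log|B\cap\Lambda_l|/\log|B|$, and is minimal with this property. Let $p$ be a prime that divides $|B|$, and let $B_p$ be the kernel of multiplication by $p$ on $B$. Since $|pB\cap\Lambda_l|\geq|B\cap\Lambda_l|/|B_p\cap\Lambda_l|$, we get
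\begin{align}
\sum_l\log|pB\cap\Lambda_l|\geq s\log|B|-s\log|B_p|=s\log|pB|
\end{align}
By minimality, $pB=0$. Hence, $B$ with the subspaces $B\cap\Lambda_l$, and with zero subspaces outside $S$, is a balanced code over $\mathbb{F}_p$. Its profile $\gamma$ has $|\gamma|=s>t$. Let $V''$ be the list of the characters in $B$. Then, $H(V'')=\log|B|$ and $I(V'';\cZ_l)\geq\log|B\cap\Lambda_l|$. So, \eqref{inherited} gives $\lambda\cdot\gamma\leq\kappa$, contrary to the hypothesis of Theorem~\ref{Thm3}.

Suppose that \eqref{free} fails. A subspace of $\Lambda'\otimes\mathbb{Q}$ that maximizes the corresponding ratio is a balanced code over $\mathbb{Q}$ with $|\gamma|>t$. It is spanned by a free subgroup $B$, say of rank $d$. Divide the unit circle into $q$ equal arcs, and let $V''$ record the arcs of $d$ basis characters of $B$. Then, $H(V'')=d\log q$. The group $B\cap\Lambda_l$ contains $\gamma_ld$ independent characters. Their arcs are $\cZ_l$-measurable, have entropy $\gamma_ld\log q$, and take a number of values given $V''$ that is bounded independently of $q$. Letting $q\to\infty$ in \eqref{inherited} again gives $\lambda\cdot\gamma\leq\kappa$, a contradiction.

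\emph{A lattice inequality.} The next argument follows \cite{BCCT,CDKSY}. Consider a modular lattice of finite length, with least element $0$ and greatest element $1$. Let $r$ be a strictly increasing function on it that takes finitely many values, with $r(0)=0$ and $r(A\vee B)+r(A\wedge B)=r(A)+r(B)$. Let $g$ be non-decreasing and supermodular, with $g(0)=0$. Then, for elements $A_l$ and weights $p_l\geq0$,
\begin{align}\label{lattice}
\sum_lp_l\,r(A_l\wedge B)\leq r(B)\ \text{ for all }B \quad\Longrightarrow\quad \sum_lp_l\,g(A_l)\leq g(1)
\end{align}
To prove this, we use induction on the length. Discard the indices with $A_l=0$. Taking $B=A_l$ shows that $p_l\leq1$. Thus, the admissible weights form a polytope, and it suffices to check its vertices. If no constraint with $B\neq0,1$ is tight at a vertex, then at most one $p_l$ is nonzero, and the claim is clear. Otherwise, let $B\neq0,1$ be tight. The hypothesis holds in the interval $[0,B]$ for the elements $A_l\wedge B$. It also holds in $[B,1]$ for the elements $A_l\vee B$, with $r-r(B)$ in place of $r$, because for $B'\geq B$,
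\begin{align}
r((A_l\vee B)\wedge B')-r(B)=r(A_l\wedge B')-r(A_l\wedge B)
\end{align}
We add the two conclusions and use $g(A_l)\leq g(A_l\wedge B)+g(A_l\vee B)-g(B)$.

\emph{Conclusion.} Put $g(B)=I(V';B)$ for subgroups $B\subseteq\Lambda'$, and $A_l=\Lambda'\cap\Lambda_l$. Under Haar measure, two subgroups of characters are conditionally independent given their intersection. Hence, $g$ is supermodular. Let $\Theta$ be the torsion subgroup of $\Lambda'$, and let $\bar{A}_l$ consist of the elements of $\Lambda'$ that have a positive multiple in $A_l$. Then,
\begin{align}
g(A_l)\leq g(A_l\cap\Theta)+g(\bar{A}_l)-g(\Theta)
\end{align}
Apply \eqref{lattice} with $p_l=1/t$ twice. On the subgroups of $\Theta$, it gives $\sum_lg(A_l\cap\Theta)\leq tg(\Theta)$ by \eqref{finite}. The subgroups $B$ with $\Lambda'/B$ torsion-free form the lattice of subspaces of $\Lambda'\otimes\mathbb{Q}$, and $g-g(\Theta)$ is supermodular on it because $g$ is non-decreasing. There, \eqref{free} gives $\sum_l(g(\bar{A}_l)-g(\Theta))\leq t(g(\Lambda')-g(\Theta))$. Adding the two bounds proves \eqref{group}.
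\end{Proof}

We can now finish the proof of Theorem~\ref{Thm3}. Let $\delta>0$, take $\Lambda'$ and a large $j$ from Lemma~\ref{lemma3}(c), and take $\omega$, $V$ and $T$ from Lemma~\ref{lemma2}. Given $\omega$, let $\tilde{V}$ take the value $x$ with probability $\E[f_x^\omega|\Lambda']$, conditionally on the table. Thus, $\tilde{V}$ is generated from $\Lambda'$, and it has the same joint law with $\Lambda'$ as $V$.

The points of $T$ are independent of $\omega$. Apply \eqref{mixing} with $g$ equal to the indicator of a value of $T_l$. The alphabets of $V$ and $T_l$ are bounded independently of $j$ and $\delta$. Therefore, the expected total variation distance between the laws of $(V,T_l)$ and $(\tilde{V},T_l)$ tends to $0$ with $\delta$, and
\begin{align}
I(V;T_l)\leq I(\tilde{V};T_l)+o(1)\leq I(\tilde{V};\cZ_l)+o(1)=I(\tilde{V};\Lambda'\cap\Lambda_l)+o(1)
\end{align}
The equality holds by Lemma~\ref{lemma3}(b): conditioning a function of $\Lambda'$ on $\cZ_l$ keeps exactly its Fourier terms in $\Lambda'\cap\Lambda_l$. Summing over $l$ and applying Lemma~\ref{lemma4} for each $\omega$,
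\begin{align}
\sum_{l\in S}I(V;T_l)\leq t\,I(V;\Lambda')+o(1)\leq tv+o(1)
\end{align}
For small $\delta$, this contradicts \eqref{predict}, since $t^*>t$ and $v>0$. This proves Theorem~\ref{Thm3}, and completes the proof of Theorem~\ref{Thm1}.

\section{Conclusions}
We determined the asymptotic PIR capacity of databases with arbitrary storage sizes, when each message may be stored with any code. Balanced linear codes are optimal, because the answers of a nonlinear scheme can align only through an abelian group that obeys the dimension counts of a linear code. Once coding is allowed, the capacity depends on how the storage is distributed, and not only on its total. Our converse gives no rate of convergence in $K$. It remains open whether the same formula holds when the message length grows arbitrarily fast with $K$, or when a nonlinear code mixes all $K$ messages.

\begin{thebibliography}{99}
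\bibitem{Chor} B.~Chor, E.~Kushilevitz, O.~Goldreich, and M.~Sudan. Private information retrieval. \emph{J. ACM}, 45(6), 1998.
\bibitem{SunJafar} H.~Sun and S.~A. Jafar. The capacity of private information retrieval. \emph{IEEE Trans. Inf. Theory}, 63(7), 2017.
\bibitem{Attia} M.~A. Attia, D.~Kumar, and R.~Tandon. The capacity of private information retrieval from uncoded storage constrained databases. arXiv:1805.04104.
\bibitem{BAWU} K.~Banawan, B.~Arasli, Y.-P. Wei, and S.~Ulukus. The capacity of private information retrieval from heterogeneous uncoded caching databases. arXiv:1902.09512.
\bibitem{BanawanUlukus} K.~Banawan and S.~Ulukus. The capacity of private information retrieval from coded databases. arXiv:1609.08138.
\bibitem{Chan} T.~H. Chan, S.-W. Ho, and H.~Yamamoto. Private information retrieval for coded storage. arXiv:1410.5489.
\bibitem{Tajeddine} R.~Tajeddine, O.~W. Gnilke, and S.~El~Rouayheb. Private information retrieval from MDS coded data in distributed storage systems. arXiv:1602.01458.
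\bibitem{BAU} K.~Banawan, B.~Arasli, and S.~Ulukus. Improved storage for efficient private information retrieval. arXiv:1908.11366.
\bibitem{Kumar} S.~Kumar, H.-Y. Lin, E.~Rosnes, and A.~Graell~i~Amat. Achieving maximum distance separable private information retrieval capacity with linear codes. arXiv:1712.03898.
\bibitem{Tian} C.~Tian. On the storage cost of private information retrieval. arXiv:1910.11973.
\bibitem{GZT} T.~Guo, R.~Zhou, and C.~Tian. New results on the storage-retrieval tradeoff in private information retrieval systems. arXiv:2008.00960.
\bibitem{Multiround} H.~Sun and S.~A. Jafar. Multiround private information retrieval: Capacity and storage overhead. arXiv:1611.02257.
\bibitem{TSC} C.~Tian, H.~Sun, and J.~Chen. A Shannon-theoretic approach to the storage-retrieval tradeoff in PIR systems. In \emph{IEEE ISIT}, 2018.
\bibitem{SunTian} H.~Sun and C.~Tian. Breaking the MDS-PIR capacity barrier via joint storage coding. \emph{Information}, 10(9), 2019.
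\bibitem{Xu} J.~Xu, L.~Shi, P.~Lan, and W.~Fang. Private information retrieval from joint systematic MDS-coded with non-colluding servers: Bounds and constructions. arXiv:2606.22802.
\bibitem{BKM} A.~Bhangale, S.~Khot, and D.~Minzer. On approximability of satisfiable $k$-CSPs: I. In \emph{ACM STOC}, 2022.
\bibitem{BKLM} A.~Bhangale, S.~Khot, Y.~P. Liu, and D.~Minzer. On approximability of satisfiable $k$-CSPs: VII. arXiv:2411.15136.
\bibitem{KvN} B.~O. Koopman and J.~von Neumann. Dynamical systems of continuous spectra. \emph{Proc. Natl. Acad. Sci. USA}, 18, 1932.
\bibitem{BCCT} J.~Bennett, A.~Carbery, M.~Christ, and T.~Tao. Finite bounds for H\"older--Brascamp--Lieb multilinear inequalities. \emph{Math. Res. Lett.}, 17(4), 2010.
\bibitem{CDKSY} M.~Christ, J.~Demmel, N.~Knight, T.~Scanlon, and K.~Yelick. On H\"older--Brascamp--Lieb inequalities for torsion-free discrete abelian groups. arXiv:1510.04190.
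\bibitem{King} A.~D. King. Moduli of representations of finite dimensional algebras. \emph{Quart. J. Math.}, 45, 1994.
\bibitem{Gabriel} P.~Gabriel. Unzerlegbare Darstellungen I. \emph{Manuscripta Math.}, 6, 1972.
\bibitem{GK} P.~G\'acs and J.~K\"orner. Common information is far less than mutual information. \emph{Problems of Control and Information Theory}, 2, 1973.
\bibitem{Witsenhausen} H.~S. Witsenhausen. On sequences of pairs of dependent random variables. \emph{SIAM J. Appl. Math.}, 28(1), 1975.
\bibitem{IQS} G.~Ivanyos, Y.~Qiao, and K.~V. Subrahmanyam. Constructive non-commutative rank computation is in deterministic polynomial time. arXiv:1512.03531.
\bibitem{Carlen} E.~A. Carlen and D.~Cordero-Erausquin. Subadditivity of the entropy and its relation to Brascamp--Lieb type inequalities. \emph{Geom. Funct. Anal.}, 19, 2009.
\end{thebibliography}

\end{document}
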